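\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Products of hyperbolic planes and volume entropy rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

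\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold covered by a product of rank one symmetric spaces of non-compact type, $k$ of which are hyperbolic planes. The known proof that the locally symmetric metric minimizes normalized entropy for a product of planes uses the claim that a product of Euler calibrations is a calibration. We show that this claim is false for every $k\geq2$, and that the comass of the product grows faster than exponentially in $k$. We correct the form by an exact term and prove, for every such $M$, that the locally symmetric metric minimizes normalized entropy in a $C^0$-neighbourhood. For arbitrary metrics we prove the inequality up to an explicit factor, which is $4/5$ for two planes. The sharp inequality for all metrics remains open when $k\geq2$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}
For a closed Riemannian manifold $(N,g)$ of dimension $d$, the \emph{volume growth entropy} and the \emph{normalized entropy} are
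$$h(g)=\lim_{R\to\infty}\frac1R\ln\Vol(B(y,R)),\qquad \ent(g)=h(g)^d\,\Vol(N,g),$$
where the balls are taken in the universal cover. Throughout the paper
$$X=(\HH^2)^k\times Y,\qquad Y=Y_1\times\dots\times Y_r,\qquad n=\dim Y,\qquad d=2k+n,$$
where each $Y_l$ is a rank one symmetric space of non-compact type of dimension at least $3$. Either $k$ or $r$ may be zero. We scale every factor so that the square of its entropy equals its dimension; in particular the planes have curvature $-2$. The resulting metric $g_0$ has $h(g_0)^2=d$, and it has the least normalized entropy among all rescalings of the factors.

Let $M$ be a closed manifold covered by $X$. The minimal entropy conjecture, which is made for all symmetric spaces of non-compact type (see \cite{BCG2,CF}), predicts that
\begin{equation}\label{conj}
\ent(g)\geq\ent(g_0)\quad\text{for every Riemannian metric $g$ on $M$.}
\end{equation}
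Katok \cite{Katok} proved \eqref{conj} for surfaces. Besson--Courtois--Gallot \cite{BCG1} proved it in rank one by the barycenter method, and Ruan \cite{Ruan} repaired their argument for the Cayley hyperbolic plane. Connell--Farb \cite{CF} proved it for $k=0$; see also \cite{BCG3}.

The barycenter method does not apply to $\HH^2$. In its place, \cite[Chapter 6]{BCG1} uses a $2$-form built from the Euler cocycle of the circle. Merlin \cite{Merlin} considers the product $\Omega$ of $k$ such forms on the space of measures on the $k$-torus, asserts that it has comass $1$, and deduces \eqref{conj} for $(\HH^2)^k$. Our first result is that this assertion is false. Let $c_k$ denote the comass of $\Omega$ (Definition \ref{def_ck}).

\begin{thm}\label{thm_gap}
We have $c_0=c_1=1$, and
$$1<c_2\leq\frac54,\qquad 1<c_k\leq\Big(1+\frac12+\dots+\frac1k\Big)c_{k-1}\quad(k\geq3),\qquad \lim_{k\to\infty}c_k^{1/k}=\infty.$$
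The lower bounds come from measures with smooth positive densities.
\end{thm}

The failure is caused by correlation between different circles. Our main result repairs it when this correlation is weak.

\begin{thm}\label{thm_main}
Let $(M,g_0)$ be any closed manifold covered by $X$. There is $\epsilon>0$ such that every Riemannian metric $g$ with $(1-\epsilon)g_0\leq g\leq(1+\epsilon)g_0$ satisfies
$$\ent(g)\geq\ent(g_0).$$
\end{thm}

There is no hypothesis on the derivatives or the curvature of $g$. The lattice may be reducible or irreducible, and any $Y_l$ may be the Cayley hyperbolic plane.

Without any closeness assumption we obtain the following bound. Let $N$ be a closed connected oriented $d$-manifold. Suppose that $\pi_1N$ acts on $k$ circles by orientation preserving homeomorphisms, with real Euler classes $\mathrm{eu}_1,\dots,\mathrm{eu}_k$. Suppose also that it acts on $Y$ through the identity component of the isometry group, with volume class $\mathrm{v}\in H^n(N;\RR)$. Put
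$$\cE=\pi^k\,\big|\langle \mathrm{eu}_1\cup\dots\cup \mathrm{eu}_k\cup \mathrm{v},[N]\rangle\big|.$$

\begin{thm}\label{thm_global}
Every metric $g$ on $N$ satisfies $\ent(g)\geq c_k^{-1}d^{d/2}\cE$. In particular, for closed connected oriented manifolds:
\begin{enumerate}
\item[(1).] If $M$ is covered by $X$ and $f:N\to M$ is continuous, then $\ent(g)\geq c_k^{-1}|\deg f|\,\ent(g_0)$.
\item[(2).] If $N$ is a bundle with fiber a surface $\Sigma$ of genus at least $2$ over a manifold $B$ covered by $(\HH^2)^{k-1}\times Y$, then $\ent(g)\geq c_k^{-1}\ent(\Sigma\times B,g_0)$.
\end{enumerate}
The constant is sharp for $k\leq1$, and $c_2^{-1}\geq4/5$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item[(1).] These results fall short of \eqref{conj} for $k\geq2$. We do not disprove the theorem stated in \cite{Merlin}. We show that the form used there cannot prove it, and we recover it only locally, or globally up to the factor $c_k$. We do not treat the case of equality, nor irreducible factors of higher rank.
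\item[(2).] The measures, the Euler form and the barycenter come from \cite{BCG1}, the factorwise barycenter from \cite{CF}, and the product form from \cite{Merlin}, which builds on \cite{Bucher}. Proving local minimality by perturbing a construction that is already correct to first order is in the spirit of Burago--Ivanov \cite{BI}. The correction term in Subsection \ref{s42} is, as far as we know, new.
\item[(3).] Z\"ust \cite{Zust} showed that a product of orthogonally supported calibrations need not be a calibration. The phenomenon here is different: the factors have degree $2$, and the trouble is that their supports are not orthogonal.
\end{enumerate}
\end{rmk}

Section \ref{s2} introduces the form $\Omega$ and proves the upper bounds for $c_k$. Section \ref{s3} sets up the calibration method and proves Theorem \ref{thm_global}. Subsection \ref{s41} locates the gap and completes the proof of Theorem \ref{thm_gap}.

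The repair occupies Subsections \ref{s42}--\ref{s44}. Near a product measure, $\Omega$ exceeds $1$ by an amount of fourth order in the correlations. The Fourier coefficients that measure these correlations are sections of line bundles, whose curvatures are combinations of the Euler forms. A Bochner type identity for these sections gives an exact form that is positive to second order in the correlations. Subtracting a small multiple of it removes the excess. The main difficulty is that infinitely many Fourier modes must be controlled at once, with no regularity of the measure. We do this with a commutator estimate for the Hilbert transform.

\section{Measures on the torus and the Euler form}\label{s2}
Let $\TT=\RR/2\pi\ZZ$. A probability measure $\mu$ on $\TT^k$ is \emph{admissible} if its marginals $\mu_1,\dots,\mu_k$ have full support and no atoms. For such $\mu$ and $1\leq p\leq k$, put
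$$u_p(\theta)=2\pi\,\mu_p([0,\theta_p]),\qquad z_p=e^{iu_p}.$$
Each $u_p$ is uniformly distributed under $\mu$. Let $E_p$ be conditional expectation with respect to $u_p$. We regard $E_pa$ as a function on $\TT$ in the variable $u_p$. For a function $\phi$ on $\TT$ with Fourier coefficients $\hat\phi_j$, write
$$\|\phi\|_{H^s}^2=\sum_j(1+|j|)^{2s}|\hat\phi_j|^2,\qquad \|\phi\|_-^2=\sum_{j\neq0}\frac{|\hat\phi_j|^2}{|j|}.$$

Let $L^2_0(\mu)$ be the space of real $L^2$ functions of mean zero. For $a\in L^2_0(\mu)$, let $V_p(a)$ be the primitive of $E_pa$ with mean zero. The $p$-th \emph{Euler form} is
\begin{equation}\label{euler}
\omega_p(a,b)=\int V_p(a)\,b\,d\mu=\sum_{j\geq1}\frac1j\,\sigma_{p,j}(a,b).
\end{equation}
Here $\sigma_{p,j}$ is the area form of the orthogonal projection to the plane with orthonormal basis $\sqrt2\cos ju_p,\ \sqrt2\sin ju_p$.

The \emph{comass} of an alternating form is its supremum on orthonormal frames. A $2$-form on a finite-dimensional Euclidean space has a normal form $\sum\lambda_j\,x_{2j-1}^*\wedge x_{2j}^*$, with $(x_j)$ orthonormal and $\lambda_1\geq\lambda_2\geq\dots\geq0$. Its \emph{mass} is $\sum\lambda_j$. Expanding in normal forms shows that the comass of a product of $2$-forms is at most the product of their masses.

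\begin{dfn}\label{def_ck}
Put $\Omega=\omega_1\wedge\dots\wedge\omega_k$. Let $c_k$ be the supremum, over admissible $\mu$, of the comass of $\Omega$ on $L^2_0(\mu)$. For $k=0$ we put $\Omega=1$.
\end{dfn}

\begin{lem}\label{upper}
We have $c_1=1$, $c_2\leq5/4$ and $c_k\leq(1+\frac12+\dots+\frac1k)c_{k-1}$.
\end{lem}
\begin{proof}
The first claim is clear from \eqref{euler}. Restrict the forms to a $2k$-dimensional subspace. By \eqref{euler} and the min-max principle, the normal form of each $\omega_p$ has $\lambda_j\leq1/j$. Expanding $\omega_k$ in its normal form gives the last claim.

For $k=2$, let $P_1,P_2$ be the two planes in the normal form of $\omega_2$. Then
$$|\Omega|\leq|\omega_1(P_2)|+\tfrac12|\omega_1(P_1)|.$$
The numbers $|\omega_1(P_1)|$ and $|\omega_1(P_2)|$ are at most $1$, and their sum is at most the mass, which is at most $3/2$. Hence $|\Omega|\leq5/4$.
\end{proof}

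\section{An overview of the calibration approach}\label{s3}
Let $(N,g)$ and the actions of $\Gamma=\pi_1N$ be as in Theorem \ref{thm_global}. The group $\Gamma$ acts on
$$Z=\TT^k\times\del_\infty Y_1\times\dots\times\del_\infty Y_r.$$
Let $\nu$ be the product of the Lebesgue probability measures on the circles and the visual measures at a base point of $Y$.

\medskip\noindent\textbf{The measures.} Fix $s>h(g)$. Choose a smooth positive function $\varrho$ on $\widetilde N$ such that $|\nabla\ln\varrho|\leq s$, all higher derivatives of $\ln\varrho$ are bounded, and $\sum_\gamma\varrho(\gamma^{-1}y)<\infty$. For example, take $\varrho=e^{-s'D}$, where $h(g)<s'<s$ and $D$ is the distance to a point, mollified at a small fixed scale. Put
\begin{equation}\label{family}
m_y=\sum_{\gamma\in\Gamma}\varrho(\gamma^{-1}y)\,\gamma_*\nu,\qquad \bar\mu_y=m_y/m_y(Z).
\end{equation}
This family is equivariant, and it may be differentiated term by term in $y$. For $\xi\in T_y\widetilde N$, its derivative has the form $\bar a_\xi\,\bar\mu_y$ with $\bar a_\xi\in L_0^2(\bar\mu_y)$.

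By the Cauchy--Schwarz inequality, $\|\bar a_\xi\|^2$ is at most the variance of $\xi\ln\varrho(\gamma^{-1}\cdot)$ for the normalized weights $\varrho(\gamma^{-1}y)$. So for a $g$-orthonormal basis $\xi_1,\dots,\xi_d$,
\begin{equation}\label{trace}
\sum_j\|\bar a_{\xi_j}\|^2\leq s^2,\qquad\text{hence}\qquad \|\bar a_{\xi_1}\wedge\dots\wedge\bar a_{\xi_d}\|\leq(s^2/d)^{d/2}.
\end{equation}

The marginal $\mu_y$ of $\bar\mu_y$ on $\TT^k$ is admissible. Its derivative is $a_\xi\,\mu_y$, where $a_\xi$ is the conditional expectation of $\bar a_\xi$. We use $\xi\mapsto a_\xi$ to regard forms on $L_0^2(\mu_y)$ as forms on $T_y\widetilde N$.

\medskip\noindent\textbf{The Euler classes.} The function $u_p=u_p(y,\theta)$ is smooth in $y$, with derivatives bounded uniformly in $\theta$. Define a $1$-form on $\widetilde N$ by $A_p=\int d_yu_p\,d\mu_y$. Differentiating the definition of $u_p$, and then that of $A_p$, gives
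\begin{equation}\label{connection}
\xi u_p=A_p(\xi)+V_p(a_\xi),\qquad dA_p=-2\,\omega_p.
\end{equation}
For $\gamma\in\Gamma$ we have $u_p(\gamma y,\gamma\theta)=u_p(y,\theta)+\phi_{p,\gamma}(y)$ modulo $2\pi$, with $\phi_{p,\gamma}$ smooth. Hence $\gamma^*A_p=A_p+d\phi_{p,\gamma}$.

Thus $u_p$ identifies the $p$-th flat circle bundle with a principal circle bundle, on which $du_p-A_p$ is a connection with curvature $2\omega_p$. So $\omega_p$ is a closed form on $N$, and it represents $\pm\pi\,\mathrm{eu}_p$.

\medskip\noindent\textbf{The barycenter.} Let $b^l_\theta$ be the Busemann functions of $Y_l$. Let $F_l(y)$ be the unique minimum point of $\int b^l_\theta\,d\bar\mu_y$. By the implicit function theorem, $F=(F_1,\dots,F_r):\widetilde N\to Y$ is smooth. It is equivariant, so $F^*\mathrm{vol}_Y$ represents $\mathrm v$. At the point $F_l(y)$ put
$$H_l=\int(db^l_\theta)^2\,d\bar\mu_y,\qquad W_l=\int\mathrm{Hess}\,b^l_\theta\,d\bar\mu_y.$$
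We use the following inequality of \cite[Appendice B]{BCG1}; for the Cayley hyperbolic plane it is \cite[Proposition 4.1]{Ruan}. If $Y_l$ has dimension $n_l\geq3$ and entropy $h_l$, then for every probability measure in the Lebesgue class
$$\frac{(\det H_l)^{1/2}}{\det W_l}\leq\Big(\frac{\sqrt{n_l}}{h_l}\Big)^{n_l}.$$
The right side equals $1$ in our normalization.

Let $v_1,\dots,v_n\in L^2_0(\bar\mu_y)$ be the components of $(\nabla b^1_\theta,\dots,\nabla b^r_\theta)$ at $F(y)$ in an orthonormal basis. Differentiating the equation of the minimum gives
$$F^*\mathrm{vol}_Y=\pm\Big(\prod_l\det W_l\Big)^{-1}v_1^*\wedge\dots\wedge v_n^*,$$
where the right side is evaluated on the vectors $\bar a_\xi$. The Gram matrix of the $v_j$ has diagonal blocks $H_l$, so its determinant is at most $\prod\det H_l$. Hence $F^*\mathrm{vol}_Y$ comes from a decomposable form of norm at most $1$.

\begin{prop}\label{calib}
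Let $\Theta$ be a bounded measurable $2k$-form on $N$. Suppose that at each point it comes from a form on $L^2_0(\mu_y)$ of comass at most $c$, and that
$$\int_N\Theta\wedge F^*\mathrm{vol}_Y=\int_N\Omega\wedge F^*\mathrm{vol}_Y.$$
Then $\cE\leq c\,(s^2/d)^{d/2}\,\Vol(N,g)$.
\end{prop}
\begin{proof}
Conditional expectation is a contraction, so $\Theta$ also comes from a form on $L^2_0(\bar\mu_y)$ of comass at most $c$. On any $d$-dimensional subspace, a decomposable $n$-form of norm at most $1$ is $\lambda\,x_1^*\wedge\dots\wedge x_n^*$, with $(x_j)$ an orthonormal basis and $|\lambda|\leq1$. So multiplying by it does not increase comass. Since $\cE=|\int_N\Omega\wedge F^*\mathrm{vol}_Y|$, the claim follows from \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
Take $\Theta=\Omega$ and let $s\to h(g)$. This gives the first assertion.

Normalized entropy is multiplicative under finite covers. So in (1) and (2) we may assume that the lattice lies in the identity component of the isometry group. The area form of a plane of curvature $-2$ represents $\pm\pi$ times the Euler class of the action on its boundary. Hence in (1) we have $\cE=|\deg f|\,\Vol(M,g_0)$, while $\ent(g_0)=d^{d/2}\Vol(M,g_0)$.

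In (2), $\pi_1N$ acts by conjugation on $\pi_1\Sigma$, hence on its boundary circle. The Euler class of this action takes the value $\pm\chi(\Sigma)$ on the fiber. Together with the actions of $\pi_1B$, this gives $\cE=\Vol(\Sigma\times B,g_0)$. The last sentence of the theorem follows from Lemma \ref{upper}.
\end{proof}

\section{The gap for products of hyperbolic planes and its partial repair}\label{s4}

\subsection{The gap in the calibration inequality}\label{s41}
Let $e$ be the orientation cocycle of the circle. Let $\mathbf C(\theta_0,\dots,\theta_{2k})$ be the alternation of $\prod_{p=1}^ke(\theta^p_{2p-2},\theta^p_{2p-1},\theta^p_{2p})$, where $\theta_j=(\theta_j^1,\dots,\theta_j^k)\in\TT^k$. Merlin's form on the unit sphere of $L^2(\TT^k)$ is
\begin{equation}\label{merlin}
(f_1,\dots,f_{2k})\longmapsto\int \mathbf C(\theta_0,\dots,\theta_{2k})\,\varphi^2(\theta_0)\prod_{j=1}^{2k}(\varphi f_j)(\theta_j)\,d\theta_0\cdots d\theta_{2k},
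\end{equation}
where the $f_j$ are tangent vectors at $\varphi$. For $\varphi>0$, put $\mu=\varphi^2d\theta$ and $a_j=f_j/\varphi$. The map $f\mapsto f/\varphi$ is an isometry from the tangent space onto $L^2_0(\mu)$.

\begin{lem}\label{same}
The form \eqref{merlin} equals $\Omega(a_1,\dots,a_{2k})$ times a positive constant depending only on $k$.
\end{lem}
\begin{proof}
On $[0,2\pi)$ we have $e(x,x',x'')=\sgn(x'-x)+\sgn(x''-x')-\sgn(x''-x)$. So each factor of the product is a sum of three terms, each depending on a pair of variables. Expand the product.

The measures $a_j\mu$ have total mass zero. Hence a term that omits two of the $2k+1$ variables contributes nothing. In the remaining terms the $k$ pairs are disjoint. For each $m\in\{0,\dots,2k\}$ exactly one of these terms omits $\theta_m$, and its coefficient is $(-1)^m$. After alternation they all contribute equally. Finally,
$$\iint\sgn(\theta'^p-\theta^p)\,a(\theta)\,b(\theta')\,d\mu\,d\mu=\frac1\pi\,\omega_p(a,b).\qedhere$$
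\end{proof}

The tangent space of the Poisson kernel embedding at $\varphi=1$ is spanned by the functions $\sqrt2\cos\theta^p$ and $\sqrt2\sin\theta^p$. On it $\Omega=1$. The calibration claim of \cite{Merlin} therefore says that $\Omega$ has comass $1$ at every positive density.

The argument given for this (Subsection 3.4 of the arXiv version) reduces to $\varphi=1$ by replacing $f_j$ with $\varphi f_j$. This preserves the value of the form, but it does not preserve orthonormality. For $k=1$ one can instead make $\mu$ uniform by a homeomorphism of the circle. For $k\geq2$ this normalizes only the marginals.

\begin{proof}[Proof of Theorem \ref{thm_gap}]
The upper bounds are Lemma \ref{upper}. Let $c_k'\leq c_k$ be the supremum of the comass over smooth positive densities. Taking product measures and concatenating frames gives $c'_{k+k'}\geq c'_kc'_{k'}$. Also $c_1'=1$. By Fekete's lemma it remains to prove that $c_2'>1$ and $\sup_k(c_k')^{1/k}=\infty$.

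\medskip\noindent\emph{Step 1: Two planes.} For $0<\eta<1/2$, let $\mu$ have density
$$1+\eta\cos(2u-v)+\eta\cos(u-2v)$$
with respect to the Lebesgue probability measure in $(u,v)\in\TT^2$. Its marginals are uniform. The functions
$$(e_1,e_2,e_3,e_4)=\sqrt2\,(\cos u,\ \sin u,\ \cos v,\ \sin v)$$
are orthonormal in $L^2_0(\mu)$. Moreover $E_1e^{iv}=\frac\eta2e^{2iu}$ and $E_2e^{iu}=\frac\eta2e^{2iv}$. By \eqref{euler}, on the span of the $e_j$,
$$\omega_1=e_1^*\wedge e_2^*+\frac{\eta^2}8\,e_3^*\wedge e_4^*,\qquad \omega_2=e_3^*\wedge e_4^*+\frac{\eta^2}8\,e_1^*\wedge e_2^*.$$
Thus $\Omega(e_1,e_2,e_3,e_4)=1+\eta^4/64>1$.

\medskip\noindent\emph{Step 2: Many planes.} Fix an integer $K$. By Dirichlet's theorem there is a prime $\ell\equiv-1\pmod{8\,K!}$. Let $Q$ be the group of nonzero squares modulo $\ell$. By quadratic reciprocity, $Q$ contains $1,\dots,K$ and does not contain $-1$. Put $k=|Q|=(\ell-1)/2$, and index the circles by $Q$.

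Let $\kappa$ be the average of the constant $1$ and the Fej\'er kernel of degree $K$. It is a positive even probability density, with $\hat\kappa_j=\frac12(1-\frac j{K+1})$ for $1\leq j\leq K$ and $\hat\kappa_j=0$ for $j>K$. Choose $x\in\ZZ/\ell$ uniformly, and choose independent $\zeta_p$ with density $\kappa$. Let $\mu$ be the law of
$$\theta^p=2\pi px/\ell+\zeta_p,\qquad p\in Q.$$
It has a smooth positive density. Its marginals are uniform because $K<\ell$.

The $2k$ functions $\sqrt2\cos(2\pi qx/\ell)$ and $\sqrt2\sin(2\pi qx/\ell)$, for $q\in Q$, are orthonormal because $-1\notin Q$. Let $a_1,\dots,a_{2k}$ be their conditional expectations given $\theta$. These have norm at most $1$. Let $\alpha_q$ be the standard area form on the $q$-th pair of coordinates of $\RR^{2k}$. In the frame $(a_j)$, formula \eqref{euler} reads
$$\omega_p=\sum_{j=1}^K\frac{\hat\kappa_j^2}{j}\,\alpha_{jp}.$$
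Hence $\Omega(a_1,\dots,a_{2k})$ is the permanent of a nonnegative $k\times k$ matrix. All its row and column sums equal $L_K=\sum_{j=1}^K\hat\kappa_j^2/j$.

By the van der Waerden inequality \cite{Egorychev,Falikman}, a doubly stochastic $k\times k$ matrix has permanent at least $k!/k^k$. So $c_k'\geq(L_K/e)^k$. Since $L_K\to\infty$ as $K\to\infty$, the theorem follows.
\end{proof}

\subsection{Repairing the gap: an exact correction term}\label{s42}
From now on $k\geq2$. Fix an admissible $\mu$ and indices $p\neq q$, and put
$$f=f_{pq}=E_pz_q.$$
Then $|f|\leq1$ and $\hat f_0=0$. For $j\neq0$ and $a,b\in L^2_0(\mu)$ define
\begin{align}
D_j(a)&=\int z_p^{-j}z_q\,\big(a+iV_q(a)-ijV_p(a)\big)\,d\mu,\nonumber\\
\beta_{pq}(a,b)&=\sum_{j\neq0}\frac{\sgn j}{j^2}\Big[\im\big(\overline{D_j(a)}\,D_j(b)\big)+|\hat f_j|^2\,(\omega_q-j\omega_p)(a,b)\Big].\label{beta}
\end{align}
Finally put
$$\cA=\sum_{p\neq q}\|f_{pq}\|_-^2,\qquad \Xi=\sum_{p\neq q}\beta_{pq}\wedge\bigwedge_{m\neq p}\omega_m.$$
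In the rest of the paper, $C$ and the constants in $O(\cdot)$ depend only on $k$.

We can write
\begin{equation}\label{split}
D_j(a)=\widehat{S(a)}_j-ij\,\widehat{(V_p(a)f)}_j,\qquad S(a)=E_p\big[z_q(a+iV_q(a))\big].
\end{equation}
Put $\|D(a)\|^2=\sum_{j\neq0}|D_j(a)|^2/j^2$. By \eqref{split},
\begin{equation}\label{Dbound}
\|D(a)\|\leq\|S(a)\|_-+\|V_p(a)\|_{L^2}\leq C\|a\|.
\end{equation}
So the series \eqref{beta} converges absolutely, and
\begin{equation}\label{betabound}
|\beta_{pq}(a,b)|\leq\|D(a)\|\,\|D(b)\|+C\cA\,\|a\|\,\|b\|.
\end{equation}
The same bound holds for the partial sums. Since $\cA\leq k^2$, the form $\Xi$ has comass at most $C$.

\begin{lem}\label{exact}
For the family $\mu_y$ of Section \ref{s3}, we have $\int_N\Xi\wedge F^*\mathrm{vol}_Y=0$.
\end{lem}
\begin{proof}
The function $c=\hat f_j=\int e^{i(u_q-ju_p)}d\mu_y$ is smooth on $\widetilde N$. Put $B=A_q-jA_p$. By \eqref{connection},
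$$D_j=dc-iBc,\qquad dB=-2(\omega_q-j\omega_p).$$
An element $\gamma\in\Gamma$ multiplies both $c$ and $D_j$ by $e^{i(\phi_{q,\gamma}-j\phi_{p,\gamma})}$. So the $1$-form $\im(\bar c\,D_j)$ descends to $N$. Its differential is
$$\im\big(\overline{D_j}\wedge D_j\big)-|c|^2\,dB,$$
which is twice the bracket in \eqref{beta}.

Thus every partial sum of \eqref{beta} is exact. The forms $\omega_m$ and $F^*\mathrm{vol}_Y$ are closed. The lemma follows from Stokes' theorem and dominated convergence.
\end{proof}

\begin{dfn}
Let $J\geq2$ be an integer. An admissible measure $\mu$ is \emph{$J$-independent} if
$$\Big|\int z_1^{m_1}\cdots z_k^{m_k}\,d\mu\Big|\leq\frac1J\qquad\text{for all $m\in\ZZ^k$ with $0<\max_p|m_p|\leq J$.}$$
\end{dfn}

This is a weak condition. It involves finitely many Fourier coefficients, and it allows $\mu$ to be singular with respect to the product of its marginals.

\subsection{Repairing the gap: the comass of the corrected form}\label{s43}
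\begin{prop}\label{key}
There are $t>0$ and $J$, depending only on $k$, such that $\Omega-t\,\Xi$ has comass at most $1$ on $L_0^2(\mu)$ for every $J$-independent $\mu$.
\end{prop}

Let $\mu$ be $J$-independent and put $\delta=J^{-1/2}$. We first record three estimates.

\begin{lem}\label{tools}
\begin{enumerate}
\item[(1).] If $p\neq q$, then $\|E_p[\phi(u_q)]\|_-\leq C\delta\|\phi\|_{H^{1/2}}$. In particular $\cA\leq C\delta^2$.
\item[(2).] If $q,m\neq p$, then $\|E_p[z_qz_m^{\pm1}]\|_-\leq C\delta$.
\item[(3).] Let $\cS$ be the Fourier multiplier $\sgn j$ on $L^2(\TT)$. For $U\in H^1$,
$$|\langle\phi,[\cS,U]\psi\rangle|\leq C\,\|U\|_{H^1}\|\phi\|_{H^{-1/2}}\|\psi\|_{L^2}.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1). Since $E_p$ contracts $L^2$, input frequencies larger than $J$ contribute at most $\delta\|\phi\|_{H^{1/2}}$, and so do output frequencies larger than $J$. In orthonormal bases, the remaining matrix has entries at most $J^{-1}|j|^{-1/2}(1+|j'|)^{-1/2}$. Its Hilbert--Schmidt norm is at most $CJ^{-1}\ln(2J)\leq C\delta$.

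(2). The frequencies $|j|\leq J$ are bounded by $J$-independence. The others contribute at most $\delta$ by Bessel's inequality.

(3). The matrix entries of the commutator are $(\sgn j-\sgn j')\hat U_{j-j'}$. For given $m=j-j'$, at most $|m|+1$ of them are nonzero, and for these $|j|\leq|m|$. So the Hilbert--Schmidt norm of the commutator from $L^2$ to $H^{1/2}$ is at most $2\|U\|_{H^1}$.
\end{proof}

Put
$$e_{2p-1}=\sqrt2\cos u_p,\qquad e_{2p}=\sqrt2\sin u_p,$$
and call $\{2p-1,2p\}$ the $p$-th \emph{block}. For a $2k$-dimensional subspace $\Pi\subset L_0^2(\mu)$, put
$$\Delta=\frac12\sum_{r=1}^{2k}\mathrm{dist}(e_r,\Pi)^2.$$
We write $\Omega(\Pi)$ for the value of $\Omega$ on an orthonormal basis of $\Pi$. The cases of large and small $\Delta$ are treated separately.

\medskip\noindent\textbf{Case 1: Subspaces far from the span of the $e_r$.} Here the uncorrected form has room to spare.

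\begin{lem}\label{far}
We have $|\Omega(\Pi)|\leq\big(1-\frac{\Delta}{2k}+3k\delta\big)^k$.
\end{lem}
\begin{proof}
Let $P$ be the orthogonal projection to $\Pi$, and put
$$\pi_{p,j}=\tfrac12\big(\|P\sqrt2\cos ju_p\|^2+\|P\sqrt2\sin ju_p\|^2\big).$$
Then $\sigma_{p,j}|_\Pi$ has mass at most $\pi_{p,j}$, and $\sum_p\pi_{p,1}=k-\Delta$.

Let $L=\lfloor\sqrt J\rfloor$. The $2kL$ unit vectors $\sqrt2\cos ju_p$, $\sqrt2\sin ju_p$ with $j\leq L$ have mutual inner products at most $2/J$ in absolute value. Their Gram matrix therefore has norm at most $1+4k\delta$. Hence
$$\sum_p\sum_{j\leq L}\pi_{p,j}\leq k(1+4k\delta).$$
The terms with $j>L$ in \eqref{euler} sum to a form of comass at most $\delta$, so its restriction to $\Pi$ has mass at most $k\delta$. Thus the masses of the forms $\omega_p|_\Pi$ add up to at most
$$\tfrac12(k-\Delta)+\tfrac12k(1+4k\delta)+k^2\delta=k-\tfrac\Delta2+3k^2\delta.$$
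Now apply the inequality of arithmetic and geometric means.
\end{proof}

\noindent\textbf{Case 2: Subspaces close to the span of the $e_r$.} If $\Delta$ and $\delta$ are small, then $\Pi$ has a unique basis $a_1,\dots,a_{2k}$ with $\langle a_r,e_{r'}\rangle=\delta_{rr'}$. Write
$$a_r=e_r+x_r,\qquad \eps^2=\sum_r\|x_r\|^2,\qquad G=\big(\langle a_r,a_{r'}\rangle\big).$$
Then $\eps\leq C(\sqrt\Delta+\delta)$, and we assume that $\eps$ is small. Put $R_{rr'}=\langle e_r,e_{r'}\rangle-\delta_{rr'}$. This matrix is symmetric with zero diagonal, and $\langle x_r,e_{r'}\rangle=-R_{rr'}$. In particular,
\begin{equation}\label{first}
|R|\leq C\eps,\qquad |(\widehat{f_{pq}})_{\pm1}|\leq C\eps,
\end{equation}
where $|R|$ is the Hilbert--Schmidt norm.

Write $\omega_p=\sigma_{p,1}+\tau_p$. In the basis $(a_r)$, the form $\sigma_{p,1}$ is the standard area form of the $p$-th block. The form $\tau_p$ has comass $1/2$ and involves only the frequencies $|j|\geq2$ of $u_p$. It vanishes on $e_r$ if $r$ lies in the $p$-th block. For the other $r$ we have $\|E_pe_r\|_-\leq C\sqrt\cA$. Hence
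\begin{equation}\label{tau}
|\tau_p(e_r,a)|\leq C\sqrt\cA\,\|a\|\quad\text{for all $a$},\qquad \tau_p(a_r,a_{r'})=O(\cA+\eps^2).
\end{equation}

\begin{lem}\label{near1}
We have
$$\Omega(a_1,\dots,a_{2k})\leq\sqrt{\det G}-\tfrac14\eps^2+C(\delta+\eps)\eps^2+C\cA^2.$$
\end{lem}
\begin{proof}
Write $x_r=x_r'+x_r''$, with $x_r'$ in the span of $e_1,\dots,e_{2k}$ and $x_r''$ orthogonal to it. Put $\eps_\perp^2=\sum\|x_r''\|^2$. Then $\sum\|x_r'\|^2=|R|^2+O(\eps^3)$. Since $G=\mathrm{Id}-R+(\langle x_r,x_{r'}\rangle)$,
$$\sqrt{\det G}=1+\tfrac12\eps^2-\tfrac14|R|^2+O(\eps^3)=1+\tfrac14\eps^2+\tfrac14\eps_\perp^2+O(\eps^3).$$

Now expand $\Omega=\bigwedge_p(\sigma_{p,1}+\tau_p)$. The term without any $\tau_p$ equals $1$. By \eqref{tau}, the terms with exactly one $\tau_p$ add up to
$$\sum_p\tau_p(x_{2p-1},x_{2p})\leq\sum_p\tau_p(x''_{2p-1},x''_{2p})+C\delta\eps^2\leq\tfrac14\eps_\perp^2+C\delta\eps^2.$$
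The remaining terms are $O((\cA+\eps^2)^2)$, again by \eqref{tau}. Comparing the two expansions proves the lemma.
\end{proof}

The excess $C\cA^2$ is real, as Step 1 in Subsection \ref{s41} shows. The next lemma provides a gain of order $\cA$.

\begin{lem}\label{near2}
If $\delta$ and $\eps$ are small enough, then
$$\Xi(a_1,\dots,a_{2k})\geq\tfrac12\cA-C\eps^2,\qquad |\Xi(a_1,\dots,a_{2k})|\leq C(\delta+\eps).$$
\end{lem}
\begin{proof}
Fix $p\neq q$. Write $u=u_p$, $f=f_{pq}$, and
$$a=a_{2p-1}=e+x,\qquad b=a_{2p}=e'+x',\qquad e=\sqrt2\cos u,\qquad e'=\sqrt2\sin u.$$
We call a quantity \emph{negligible} if it is $O(\delta\cA+\eps\sqrt\cA+\eps^2)$.

\medskip\noindent\emph{Step 1: The model computation.} In \eqref{split}, replace $V_p(a)$, $V_p(b)$, $S(a)$, $S(b)$ by $V_p(e)$, $V_p(e')$, $ef$, $e'f$ respectively. Also replace $\omega_p(a,b)$ by $1$ and $\omega_q(a,b)$ by $0$. Since $V_p(e)=e'$ and $V_p(e')=-e$, the numbers $D_j(a)$ and $D_j(b)$ become
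$$\frac{P_j+Q_j}{\sqrt2}\quad\text{and}\quad\frac{-i(P_j-Q_j)}{\sqrt2},\qquad\text{where}\quad P_j=(1-j)\hat f_{j-1},\quad Q_j=(1+j)\hat f_{j+1}.$$
The bracket in \eqref{beta} becomes $\frac12(|Q_j|^2-|P_j|^2)-j|\hat f_j|^2$. Regrouping the absolutely convergent series, the model value of $\beta_{pq}(a,b)$ is $\sum_{j\neq0}g_j|\hat f_j|^2$, with
$$g_{\pm1}=-\frac98,\qquad g_j=\frac{2|j|^3}{(j^2-1)^2}-\frac1{|j|}\quad(|j|\geq2).$$
For $|j|\geq2$ we have $1/|j|\leq g_j\leq3/|j|$. By \eqref{first},
\begin{equation}\label{model}
\|f\|_-^2-C\eps^2\leq\sum_{j\neq0}g_j|\hat f_j|^2\leq3\|f\|_-^2.
\end{equation}

\noindent\emph{Step 2: The replacements of Step 1 have negligible effect.} By \eqref{tau}, $\omega_p(a,b)-1$ and $\omega_q(a,b)$ are $O(\cA+\eps^2)$. They are multiplied by sums of size $O(\cA)$, so this error is negligible.

For the other part of \eqref{beta}, substitute \eqref{split}. This gives
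$$\sum_{j\neq0}\frac{\sgn j}{j^2}\,\im\big(\overline{D_j(a)}D_j(b)\big)=T\big(V_p(a),V_p(b)\big)+T',\qquad T(V,U)=\im\langle Vf,\cS(Uf)\rangle,$$
where the inner product is conjugate linear in its first argument. The remainder $T'$ is a real bilinear expression in the pairs $(V_p(a)f,S(a))$ and $(V_p(b)f,S(b))$. Its Fourier weights are at most $1/|j|$, so it is bounded for the seminorm $\|\cdot\|_-$.

We first treat $T'$. Since $\hat f_0=0$, the model entries $ef$ and $e'f$ have seminorm $O(\sqrt\cA)$. The true entries differ from the model entries by
$$V_p(x)f\qquad\text{and}\qquad S(x)+iE_p[z_qV_q(e)],$$
and by the same expressions in $x'$ and $e'$. The functions $V_p(x)f$ and $S(x)$ are $O(\eps)$ in $L^2$. By Lemma \ref{tools}(1),
$$\|E_p[z_qV_q(e)]\|_-\leq C\delta\,\|V_q(e)\|_{H^{1/2}}\leq C\delta\,\|E_qe\|_-\leq C\delta\sqrt\cA.$$
So the error in $T'$ is negligible.

The form $T$ is bilinear and antisymmetric on real functions, and $T(V_p(x),V_p(x'))=O(\eps^2)$. It remains to bound $T(V,U)$ when $V\in\{e,e'\}$ and $U$ is real with $\|U\|_{H^1}=O(\eps)$. The trivial bound $O(\eps)$ is not enough, and we use the identity
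$$T(V,U)=\im\langle Vf,[\cS,U]f\rangle+\frac1{2i}\langle f,[UV,\cS]f\rangle.$$
Both $f$ and $Vf$ are $O(\sqrt\cA)$ in $H^{-1/2}$. Also $\|f\|_{L^2}\leq1$ and $\|UV\|_{H^1}=O(\eps)$. So Lemma \ref{tools}(3) gives $T(V,U)=O(\eps\sqrt\cA)$. We conclude that
\begin{equation}\label{diag}
\beta_{pq}(a_{2p-1},a_{2p})=\sum_{j\neq0}g_j|\hat f_j|^2+O\big(\delta\cA+\eps\sqrt\cA+\eps^2\big).
\end{equation}

\noindent\emph{Step 3: The other entries of $\beta_{pq}$.} Let $r$ lie outside the $p$-th block. Then $\|V_p(e_r)\|_{L^2}\leq C\delta$ by Lemma \ref{tools}(1). Also $\|S(e_r)\|_-\leq C\delta$: use Lemma \ref{tools}(2) for the term $z_qe_r$, and Lemma \ref{tools}(1) for the term $z_qV_q(e_r)$. Hence $\|D(a_r)\|\leq C(\delta+\eps)$ by \eqref{Dbound}. Together with \eqref{betabound}, \eqref{model} and \eqref{diag}, this gives
$$\beta_{pq}(a_r,a_{r'})=O(\delta+\eps)\qquad\text{for all }r,r'.$$
Expanding $\omega_m=\sigma_{m,1}+\tau_m$ and using \eqref{tau}, we obtain
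$$\Big(\beta_{pq}\wedge\bigwedge_{m\neq p}\omega_m\Big)(a_1,\dots,a_{2k})=\beta_{pq}(a_{2p-1},a_{2p})+O\big((\delta+\eps)(\cA+\eps^2)\big).$$
The last error is negligible. Summing over $p\neq q$ gives the second assertion of the lemma. By \eqref{model} and \eqref{diag} it also gives
$$\Xi(a_1,\dots,a_{2k})\geq\cA-C\big(\delta\cA+\eps\sqrt\cA+\eps^2\big).$$
For small $\delta$, this implies the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemmas \ref{near1} and \ref{near2}, there are $\Delta_0>0$ and $J_0$ with the following property. If $\Delta\leq\Delta_0$, $J\geq J_0$ and $0<t\leq1$, then $(\Omega-t\,\Xi)(a_1,\dots,a_{2k})$ is positive and is at most
\begin{equation}\label{final}
\sqrt{\det G}-\Big(\frac18-Ct\Big)\eps^2-\Big(\frac t2-C\cA\Big)\cA.
\end{equation}
By Lemma \ref{far}, after increasing $J_0$, there is $c>0$ such that $|\Omega(\Pi)|\leq1-c$ whenever $\Delta\geq\Delta_0$.

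Choose $t$ so small that $Ct\leq1/8$ in \eqref{final} and $t\,\Xi$ has comass at most $c$. Then choose $J\geq J_0$ so large that $C\cA\leq t/2$, which is possible by Lemma \ref{tools}(1). In both cases $|(\Omega-t\,\Xi)(\Pi)|\leq1$.
\end{proof}

\subsection{Repairing the gap: proof of Theorem \ref{thm_main}}\label{s44}
Apply Proposition \ref{calib} to $\Theta=\Omega-t\,\Xi$. By Lemma \ref{exact} and Proposition \ref{key}, we obtain the following criterion. It holds for any $N$ and any actions as in Theorem \ref{thm_global}.

\begin{thm}\label{criterion}
There is $J=J(k)$ with the following property. Suppose that, for a sequence of parameters $s\to h(g)$, the measures $\mu_y$ are $J$-independent for all $y\in\widetilde N$. Then $\ent(g)\geq d^{d/2}\cE$.
\end{thm}

Now let $N=M=\Gamma\backslash X$. After passing to a finite cover, we may assume that $\Gamma$ lies in the identity component of the isometry group. We identify $Z$ with the product of the boundaries of the factors of $X$. Then $\nu=\nu_o$ is the product of the visual measures at a point $o\in X$.

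Let $\nu_y=P(y,\cdot)\,\nu_o$ be the corresponding measure at $y$, and put $h_0=h(g_0)$. The Poisson kernel $P$ is harmonic in $y$, and the vector field $\Upsilon=\nabla\ln P$ satisfies
$$|\Upsilon|=h_0,\qquad \mathrm{div}\,\Upsilon=-h_0^2.$$
A finite measure on $Z$ is determined by its Poisson integral \cite{Furstenberg}.

\begin{lem}\label{unique}
Let $(m_y)_{y\in X}$ be a $\Gamma$-equivariant family of measures on $Z$. Suppose that $m_o(Z)=1$ and that $m_{y'}\leq e^{h_0d_{g_0}(y,y')}m_y$ for all $y,y'$. Then $m_y=\nu_y$.
\end{lem}
\begin{proof}
Choose densities for a countable dense set of points and extend by continuity. This gives $m_y=e^{w(y,\cdot)}m_o$, where each $w(\cdot,\theta)$ is $h_0$-Lipschitz and vanishes at $o$.

The locally Lipschitz vector field $\int\Upsilon(y,\theta)\,dm_y(\theta)$ descends to $M$. The divergence theorem gives
$$\int_M\int_Z\big(\langle\Upsilon,\nabla w\rangle-h_0^2\big)\,dm_y\,d\mathrm{vol}_{g_0}=0.$$
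The integrand is nonpositive, so $\nabla w=\Upsilon$ almost everywhere. Hence $m_y=P(y,\cdot)\,m_o$.

The total mass $m_y(Z)$ is then a harmonic function on $M$, so it is constant. Thus $m_o$ and $\nu_o$ have the same Poisson integral, and they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $k\leq1$ the theorem follows from Theorem \ref{thm_global}. Let $k\geq2$, and let $J$ be as in Theorem \ref{criterion}. Since $d^{d/2}\cE=\ent(g_0)$, it suffices to prove the following claim. For $\epsilon$ small enough, if $(1-\epsilon)g_0\leq g\leq(1+\epsilon)g_0$ and $h(g)<s<h(g)+\epsilon$, then all the measures $\mu_y$ are $J$-independent.

Suppose that the claim fails along a sequence $(\epsilon_l,g_l,s_l,y_l)$ with $\epsilon_l\to0$. Then $s_l\to h_0$. The property of being $J$-independent is $\Gamma$-invariant, so we may assume that $y_l\to y$ in $X$.

Rescale the families $m^l$ of \eqref{family} so that $m^l_o(Z)=1$. They satisfy
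$$m^l_{y''}\leq e^{s_l\sqrt{1+\epsilon_l}\,d_{g_0}(y',y'')}\,m^l_{y'}\qquad\text{for all }y',y''.$$
So a subsequence converges weakly, locally uniformly in the base point, to a family as in Lemma \ref{unique}. Therefore the measures $\mu^l_{y_l}$ converge weakly to the marginal of $\nu_y$ on $\TT^k$.

This limit is a product of measures without atoms. Hence the distribution functions $u_p$ converge uniformly, and
$$\int z_1^{m_1}\cdots z_k^{m_k}\,d\mu^l_{y_l}\longrightarrow0\qquad\text{for every }m\neq0.$$
Only finitely many $m$ enter the definition of $J$-independence. So $\mu^l_{y_l}$ is $J$-independent for large $l$, a contradiction.
\end{proof}

\begin{rmk}
The hypothesis on $g$ was used only to keep the measures $\mu_y$ in the region where Proposition \ref{key} applies. By Theorem \ref{criterion}, any counterexample to \eqref{conj} must show a definite correlation between the circles at some point, of a size depending only on $k$. To prove \eqref{conj} in full by this method, one would need a correction that also works at strongly correlated measures such as those of Subsection \ref{s41}.
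\end{rmk}

\begin{thebibliography}{99}

\bibitem{BCG1} Besson, G.; Courtois, G.; Gallot, S., \textit{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}. Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem{BCG2} Besson, G.; Courtois, G.; Gallot, S., \textit{Minimal entropy and Mostow's rigidity theorems}. Ergodic Theory Dynam. Systems 16 (1996), 623--649.

\bibitem{BCG3} Besson, G.; Courtois, G.; Gallot, S., \textit{In\'egalit\'es de Milnor--Wood g\'eom\'etriques}. Comment. Math. Helv. 82 (2007), 753--803.

\bibitem{Bucher} Bucher-Karlsson, M., \textit{The simplicial volume of closed manifolds covered by $\mathbb H^2\times\mathbb H^2$}. J. Topol. 1 (2008), 584--602.

\bibitem{BI} Burago, D.; Ivanov, S., \textit{Boundary rigidity and filling volume minimality of metrics close to a flat one}. Ann. of Math. (2) 171 (2010), 1183--1211.

\bibitem{CF} Connell, C.; Farb, B., \textit{Minimal entropy rigidity for lattices in products of rank one symmetric spaces}. Comm. Anal. Geom. 11 (2003), 1001--1026.

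\bibitem{Egorychev} Egorychev, G. P., \textit{The solution of van der Waerden's problem for permanents}. Adv. in Math. 42 (1981), 299--305.

\bibitem{Falikman} Falikman, D. I., \textit{Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix}. Mat. Zametki 29 (1981), 931--938.

\bibitem{Furstenberg} Furstenberg, H., \textit{A Poisson formula for semi-simple Lie groups}. Ann. of Math. (2) 77 (1963), 335--386.

\bibitem{Katok} Katok, A., \textit{Entropy and closed geodesics}. Ergodic Theory Dynam. Systems 2 (1982), 339--365.

\bibitem{Merlin} Merlin, L., \textit{Minimal entropy for uniform lattices in product of hyperbolic planes}. Comment. Math. Helv. 91 (2016), 107--129. Our references are to the version arXiv:1406.4428.

\bibitem{Ruan} Ruan, Y., \textit{The Cayley hyperbolic space and volume entropy rigidity}. arXiv preprint, 2022.

\bibitem{Zust} Z\"ust, R., \textit{A calibration in $\mathbf R^{16}$ and Federer's product question}. arXiv:2503.12402.

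\end{thebibliography}
\end{document}
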